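# Certified Active Learning of Bose-Einstein Condensates in Arbitrary Traps

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian Processes (GPs) have been used to learn the ground state of a Bose-Einstein Condensate (BEC) as a function of the coupling strength, with accuracy assessed on test data. We construct a GP emulator for repulsive scalar condensates whose accuracy is proved. A test on two simulated profiles certifies that the posterior standard deviation bounds the true error at every point in space, throughout an interval of chemical potentials. When this test is used to select the simulations, the emulator reaches error $\delta$ over a whole coupling range with $O\big((1+N)\log^2(1/\delta)\big)$ simulations. Here $N$ is the phase-space volume of the simulation box below the largest chemical potential. The bound holds in every dimension and uniformly over bounded nonnegative traps, with no dependence on smoothness, barrier height or spectral gap. For a fixed trap, $O(\log(1/\delta))$ simulations suffice. Among emulators that combine simulated profiles linearly, the dependence on $N$ is optimal up to logarithms. A GP with a predetermined design and a fixed separable kernel needs at least of order $\delta^{-1/3}$ simulations in the worst case, already for double wells.

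## 1 Introduction

The ground state of a dilute condensate is governed by the Gross-Pitaevskii equation (GPE) [1]. It usually has to be computed numerically, and each new coupling strength $g$ requires a new simulation. An emulator replaces these repeated computations by a model trained on a limited number of them.

Liang et al. [2] trained a convolutional network on 50000 ground states. Bakthavatchalam et al. [3] reported comparable accuracy from a GP with a Radial Basis Function (RBF) kernel. For the harmonic trap they used 500 values drawn from 300 equally spaced simulations and obtained a mean squared error of $1.23\times10^{-7}$. They proposed active learning and higher dimensions as next steps. Normalized neural networks [4] and reduced basis emulators [5] followed, and Bonilla et al. [5] observed exponential convergence in a harmonic trap. These accuracy statements are empirical.

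The closest rigorous results rest on analyticity. Bahn [6] proved that ground states of semilinear eigenvalue problems, including the GPE, depend holomorphically on the coefficients. Bounded holomorphic maps admit efficient linear approximation [7, 8]. The resulting bounds depend on a domain of holomorphy that varies with the problem. For linear eigenvalue problems this domain is governed by the spectral gap [9]. No single domain serves all traps: behind a high barrier, an empty well starts to fill with an almost exact square-root singularity.

We ask four questions.

1. *Correctness:* Can the error bars of a GP be guaranteed from the simulations alone?
2. *Versatility:* Can one guarantee cover all traps and dimensions?
3. *Data efficiency:* How many simulations suffice?
4. *Optimality:* How many are necessary, and is active learning needed?

Theorems 1–3 address these questions. They rest on two inequalities that we believe to be new. The first shows that the difference of two ground states dominates the Taylor series of the solution branch. The second limits, independently of the trap, how often that branch can change abruptly. To our knowledge, they give the first polylogarithmic bound for this emulation problem that is uniform in the trap.

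Section 2 collects the background and Section 3 defines the emulator. Section 4 states and proves the results. Section 5 discusses their scope and Section 6 concludes. No numerical experiments are reported.

## 2 Background

### 2.1 Bose-Einstein Condensates

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain, such as a simulation box. Let $0\le V\in L^\infty(\Omega)$. The operator $H=-\frac12\nabla^2+V$ carries Dirichlet conditions and has lowest eigenvalue $\lambda>0$. We write $\|\cdot\|$ for the $L^2$ norm.

For $g>0$, the ground state $\phi_g$ is the positive minimizer of $\langle\phi,H\phi\rangle+\frac g2\int\phi^4$ subject to $\|\phi\|=1$. If $\mu$ is its chemical potential, then $w_\mu=\sqrt g\,\phi_g$ satisfies

$$Hw_\mu+w_\mu^3=\mu w_\mu,\qquad \|w_\mu\|^2=g. \tag{1}$$

We use the following standard facts [1, 10]. The functional

$$\mathcal F_\mu(w)=\langle w,(H-\mu)w\rangle+\tfrac12\int w^4$$

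has a unique nonnegative minimizer. It is zero for $\mu\le\lambda$. For $\mu>\lambda$ it is the unique positive solution $w_\mu$ of the differential equation in (1), and $w_\mu\le\sqrt\mu$. The map $\mu\mapsto\|w_\mu\|^2$ is an increasing bijection of $(\lambda,\infty)$ onto $(0,\infty)$.

We also use that Schrödinger semigroups preserve positivity, and that the Dirichlet heat kernel of $-\frac12\nabla^2$ is bounded by the free one [11].

**Lemma 1.** *Let $a,b>\lambda$.*

*(i) For every $\tau>0$,*

$$\int\big(w_b^2-w_a^2-(b-a)\big)\,w_b\,(w_b-\tau w_a)_+\le0. \tag{2}$$

*The function $w_\mu$ is pointwise nondecreasing in $\mu$.*

*(ii) The operator $L_a=H-a+3w_a^2$ has an inverse that preserves positivity and is bounded on $L^\infty$.*

*(iii) The map $\mu\mapsto w_\mu\in L^\infty$ is real analytic on $(\lambda,\infty)$.*

*Proof.* (i) The operator $T=H-a+w_a^2$ annihilates the positive function $w_a$, so $T\ge0$. Moreover,

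$$T(w_b-\tau w_a)=(b-a-w_b^2+w_a^2)\,w_b .$$

Pair this with $\xi=(w_b-\tau w_a)_+$. The left side becomes $\langle\xi,T\xi\rangle\ge0$, which proves (2). For $b<a$ and $\tau=1$, inequality (2) forces $w_b\le w_a$.

(ii) Since $L_a=T+2w_a^2$ and $w_a>0$, the lowest eigenvalue of $L_a$ is positive. Hence $L_a^{-1}=\int_0^\infty e^{-tL_a}dt$, which preserves positivity. The integrand is bounded on $L^\infty$ for $t\le1$. It decays exponentially in that operator norm for $t\ge1$, because $e^{-L_a}$ maps $L^2$ into $L^\infty$.

(iii) Along a monotone sequence $\mu_k\to\mu$, the states converge monotonically and boundedly to a positive function. They satisfy $w_{\mu_k}=(H+1)^{-1}\big((\mu_k+1)w_{\mu_k}-w_{\mu_k}^3\big)$, and $(H+1)^{-1}$ maps $L^q$ into $L^\infty$ for large finite $q$. The convergence is therefore uniform, and the limit is $w_\mu$ by uniqueness. This proves continuity.

The increment $v=w_{a+z}-w_a$ solves

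$$v=L_a^{-1}\big(z(w_a+v)-3w_av^2-v^3\big). \tag{3}$$

The analytic implicit function theorem in $L^\infty$, applied at $(z,v)=(0,0)$, completes the proof. ∎

### 2.2 Simulations

A *simulation* returns one ground state and its chemical potential, at a prescribed value of either $g$ or $\mu$. Prescribing $\mu$ amounts to minimizing $\mathcal F_\mu$, for example by imaginary time evolution without renormalization. We treat simulations as exact and keep the whole profile from each one. The emulator has no other access to $V$.

### 2.3 Gaussian Processes

We use the Szegő kernel $k(s,t)=1/(1-st)$ on $(-1,1)$. Its reproducing kernel Hilbert space is the Hardy space $\mathcal H$ of series $f(s)=\sum f_js^j$, with $\|f\|_{\mathcal H}^2=\sum f_j^2$.

Given values at distinct nodes $s_1,\dots,s_p$, the posterior mean is

$$\hat f(s)=\sum_{i,j}k(s,s_i)\,(\mathbf K^{-1})_{ij}\,f(s_j),\qquad \mathbf K_{ij}=k(s_i,s_j).$$

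Put $B(s)=\prod_j\frac{s-s_j}{1-ss_j}$. The functions that vanish at the nodes form the subspace $B\mathcal H$. Its reproducing kernel, $B(s)B(t)/(1-st)$, is the posterior covariance. Since $f-\hat f$ is the orthogonal projection of $f$ onto this subspace,

$$|f(s)-\hat f(s)|\le\|f\|_{\mathcal H}\,\frac{|B(s)|}{\sqrt{1-s^2}}. \tag{4}$$

This estimate is classical [12, 13]. To turn it into an error bar, one needs a bound on $\|f\|_{\mathcal H}$ for the unknown function $f$.

## 3 Methods

The inputs are a range $0<g_-<g_+$ and a tolerance $0<\delta\le1$. Two simulations give the corresponding chemical potentials $\mu_-<\mu_+$. Define

$$\ell=\mu_+-\mu_-,\qquad N=|\Omega|\,\mu_+^{d/2},\qquad p=\left\lceil\log_2\!\Big(\frac4{\delta^2}\sqrt{\frac{|\Omega|\mu_+}{g_-}}\Big)\right\rceil .$$

Since $g_+\le|\Omega|\mu_+$, we have $p\ge2$. Up to a constant, $N$ is the Weyl estimate of the number of free-particle levels in $\Omega$ below $\mu_+$.

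**Training.** Start from the panel $[\mu_-,\mu_+]$ at depth $0$. Treat each panel $[a,a+h]$ as follows.

1. Simulate $w_a$ and $w_{a+4h}$, and put $u=w_{a+4h}-w_a$. The panel *passes* if

$$\|u\|_\infty^2\le h/3. \tag{5}$$

2. If it passes, use $p$ distinct nodes in the panel, including both endpoints, and simulate the missing profiles. Put $s=(\mu-a)/(2h)$. At each $x$, take the GP prior with mean $w_a(x)$ and covariance $u(x)^2k(s,t)$. Call its posterior mean $\hat w_\mu(x)$ and its posterior standard deviation $\sigma_\mu(x)$. The regression weights do not depend on $x$.
3. If it fails at depth less than $2p+2$, bisect it and treat both halves.
4. If it fails at depth $2p+2$, define $\hat w_\mu$ by linear interpolation between $w_a$ and $w_{a+h}$.

Every simulation has chemical potential at most $4\mu_+$. No hyperparameter is fitted.

**Prediction.** The map $\mu\mapsto\hat w_\mu$ is continuous, and it is exact at $\mu_\pm$. For each $g\in[g_-,g_+]$ there is therefore a $\hat\mu$ with $\|\hat w_{\hat\mu}\|^2=g$. Choose any such value and return

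$$\hat\phi_g=\hat w_{\hat\mu}/\sqrt g .$$

This prediction is normalized and combines at most $p$ stored profiles.

## 4 Results

### 4.1 Guaranteed Error Bars

The next lemma uses Cauchy's method of majorants. Summability of Taylor coefficients is also the basis of [14] for linear parametric equations. Here the majorant is a difference of two simulations.

**Lemma 2.** *Let $\lambda<a<b$, $\Delta=b-a$ and $u=w_b-w_a$. Suppose that $0<r\le\Delta-6\|u\|_\infty^2$. Then*

$$w_{a+z}=w_a+\sum_{j\ge1}c_jz^j\quad(0\le z<r),\qquad\sum_{j\ge1}|c_j(x)|\,r^j\le u(x).$$

*Proof.* By (3), the Taylor coefficients satisfy $c_1=L_a^{-1}w_a$ and, for $j\ge2$,

$$c_j=L_a^{-1}\Big(c_{j-1}-3w_a\sum_{i_1+i_2=j}c_{i_1}c_{i_2}-\sum_{i_1+i_2+i_3=j}c_{i_1}c_{i_2}c_{i_3}\Big),$$

where all indices are positive. Put $S_m=\sum_{j\le m}|c_j|r^j$, with $S_0=0$. Positivity of $L_a^{-1}$ gives $S_{m+1}\le\Psi(S_m)$, where

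$$\Psi(f)=L_a^{-1}\big(r(w_a+f)+3w_af^2+f^3\big).$$

The map $\Psi$ preserves order on nonnegative functions. Equation (3) with $z=\Delta$ gives

$$L_a\big(u-\Psi(u)\big)=(\Delta-r)(w_a+u)-6w_au^2-2u^3\ge(\Delta-r-6u^2)(w_a+u)\ge0 .$$

Thus $\Psi(u)\le u$, and induction gives $S_m\le u$ for every $m$.

The Taylor series therefore converges in $L^\infty$ for $|z|<r$. By Lemma 1(iii) and the identity theorem, it represents $w_{a+z}$ on $[0,r)$. ∎

**Theorem 1.** *On every panel $[a,a+h]$ that passes the test (5),*

$$|w_\mu(x)-\hat w_\mu(x)|\le\sigma_\mu(x)\le\tfrac23\,2^{-p}\sqrt h$$

*for all $x\in\Omega$ and $\mu\in[a,a+h]$. This holds for every trap, domain and dimension.*

*Proof.* Apply Lemma 2 with $\Delta=4h$ and $r=2h$, which (5) permits. For fixed $x$, the function $f(s)=w_{a+2hs}(x)-w_a(x)$ satisfies

$$\|f\|_{\mathcal H}\le\sum_j|c_j(x)|(2h)^j\le u(x).$$

Since $\sigma_\mu(x)=u(x)|B(s)|/\sqrt{1-s^2}$, the first inequality follows from (4).

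The point $s$ and all the nodes lie in $[0,\frac12]$. Each factor of $B(s)$ then has modulus at most $\frac12$, and $(1-s^2)^{-1/2}\le2/\sqrt3$. Together with $u\le\sqrt{h/3}$, this gives the second inequality. ∎

### 4.2 How Often the Test Fails

We first bound the total variation of the branch in the fourth power.

**Lemma 3.** *Let $[a_i,a_i+\Delta]\subset(\lambda,\infty)$ be intervals with disjoint interiors. Then, for every trap,*

$$\sum_i\int(w_{a_i+\Delta}-w_{a_i})^4\le6\,|\Omega|\,\Delta^2 .$$

*Proof.* Consider one interval $[a,b]$ and put $u=w_b-w_a$. For $q\ge1$,

$$\int_1^\infty(q-\tau)_+\,\frac{6(\tau-1)}{\tau^4}\,d\tau=\frac{(q-1)^3}{q^2}.$$

Indeed, both sides vanish at $q=1$ together with their first derivatives, and their second derivatives agree.

Integrate (2) against the probability density $6(\tau-1)\tau^{-4}$ on $(1,\infty)$, and use this identity with $q=w_b/w_a$. The result is

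$$\int(w_b^2-w_a^2-\Delta)\,\frac{u^3}{w_b}\le0 .$$

Since $w_b^2-w_a^2\ge uw_b$, we obtain $\int u^4\le\Delta\int u^3/w_b$. Equivalently,

$$\int u^4\le\int\frac{u^3}{w_b}\,(2\Delta-uw_b). \tag{6}$$

The integrand on the right is positive only where $uw_b<2\Delta$. At such points $0\le u\le w_b$ implies

$$\frac{u^2}{w_b}\le\psi(w_b),\qquad \psi(y)=\min\Big\{\sqrt{2\Delta},\ \frac{4\Delta^2}{y^3}\Big\}.$$

The function $\psi$ is nonincreasing. Hence the integrand on the right of (6) is everywhere at most

$$2\Delta\,u\,\psi(w_b)\le2\Delta\int_{w_a(x)}^{w_b(x)}\psi(y)\,dy .$$

For each $x$, the intervals $[w_{a_i}(x),w_{a_i+\Delta}(x)]$ have disjoint interiors by monotonicity. Summing over $i$ and using $\int_0^\infty\psi=3\Delta$ proves the lemma. ∎

Each failed test uses up a definite share of this bound.

**Lemma 4.** *At every depth, at most $C_dN$ panels fail, where $C_d=55296\,(20/\pi)^{d/2}$.*

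*Proof.* Suppose that $[a,a+h]$ fails. Put

$$\Delta=4h,\quad b=a+\Delta,\quad M=4\mu_+,\quad u=w_b-w_a,\quad m=\|u\|_\infty .$$

Then $m^2>\Delta/12$ and $\Delta\le b\le M$. Subtract the equations for $w_a$ and $w_b$. Using $V\ge0$ and $w_a\le w_b\le\sqrt M$, we get

$$-\tfrac12\nabla^2u\le au+\Delta w_b\le Mm+M\sqrt\Delta\le5Mm .$$

Let $P_t$ be the Dirichlet heat semigroup of $-\frac12\nabla^2$. Then

$$u=P_tu+\int_0^tP_{t'}\big(-\tfrac12\nabla^2u\big)\,dt'\le P_tu+5Mmt .$$

With $t=1/(10M)$ this gives $\|P_tu\|_\infty\ge m/2$. Jensen's inequality and the heat kernel bound give

$$(P_tu)^4\le P_t(u^4)\le(2\pi t)^{-d/2}\int u^4 .$$

Consequently,

$$\int u^4\ge\frac{m^4}{16}\Big(\frac{\pi}{5M}\Big)^{d/2}\ge\frac{\Delta^2}{2304}\Big(\frac{\pi}{20\mu_+}\Big)^{d/2}.$$

At a given depth, the intervals $[a,a+4h]$ split into four families, each with disjoint interiors. By Lemma 3, each family contains at most $6\cdot2304\,(20/\pi)^{d/2}N$ failures. ∎

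### 4.3 Data Efficiency

**Theorem 2.** *For every bounded trap $V\ge0$, the emulator of Section 3 satisfies*

$$\sup_{g_-\le g\le g_+}\|\hat\phi_g-\phi_g\|\le\delta .$$

*The number $n$ of simulations obeys*

$$n\le2+(p+1)\big(1+(4p+4)\,C_dN\big). \tag{7}$$

*It also obeys*

$$n\le2+(p+1)(1+192\,\kappa\ell),\qquad \kappa=\max_{\mu_-\le\mu\le4\mu_+}\|\partial_\mu w_\mu\|_\infty^2<\infty. \tag{8}$$

*Proof.* **Accuracy in $\mu$.** Put $\varepsilon=2^{-p}\sqrt{|\Omega|\mu_+}$. By the choice of $p$, we have $\varepsilon\le\sqrt{g_-}\,\delta^2/4$. On a panel that passes, Theorem 1 gives $\|\hat w_\mu-w_\mu\|\le\varepsilon$.

On a panel that fails at the last depth, $h\le4^{-p}\mu_+/4$. Both $w_\mu$ and $\hat w_\mu$ lie between $w_a$ and $w_{a+h}$. Hölder's inequality and Lemma 3 give

$$\|\hat w_\mu-w_\mu\|\le\|w_{a+h}-w_a\|\le6^{1/4}\sqrt{|\Omega|h}\le\varepsilon .$$

**Accuracy in $g$.** By construction, $\big|\,\|w_{\hat\mu}\|-\sqrt g\,\big|\le\varepsilon$. The functions $w_{\hat\mu}$ and $\sqrt g\,\phi_g$ are nonnegative and pointwise ordered. Therefore

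$$\|w_{\hat\mu}-\sqrt g\,\phi_g\|^2\le\big|\,\|w_{\hat\mu}\|^2-g\,\big|\le\varepsilon(2\sqrt g+\varepsilon).$$

With $\theta=\varepsilon/\sqrt g\le\delta^2/4\le1/4$, it follows that

$$\|\hat\phi_g-\phi_g\|\le\theta+\sqrt{2\theta+\theta^2}\le\frac\delta4+\frac{3\delta}4=\delta .$$

**Cost.** Each visited panel costs at most $p+1$ simulations. The number of visited panels is one plus twice the number of bisections. Bisections occur at $2p+2$ depths, so Lemma 4 gives (7).

Lemma 1(iii) shows that $\kappa$ is finite. A failure at depth $j$ requires $16\kappa h^2>h/3$, that is, $2^j<48\kappa\ell$. These depths contain at most $96\kappa\ell$ panels in total, which gives (8). ∎

The trap enters (7) only through $\mu_+$. For any normalized trial function $f$,

$$\mu_+\le2\langle f,Hf\rangle+g_+\int f^4 .$$

Thus, for a given box and coupling range, a bound for $V$ on one fixed ball is enough. However rough or high the trap is elsewhere, the error after $n$ simulations is at most $Ce^{-c\sqrt n}$, with the same constants. For a fixed trap, (8) improves this to $Ce^{-cn}$. The algorithm does not need to know $\kappa$.

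### 4.4 Lower Bounds

In this subsection, $c$ and $C$ denote positive constants that depend only on $d$.

**Theorem 3.**

*(a) For every $J\ge2$ there are a box, a trap and a coupling range, with $N\le CJ$ and $|\Omega|\mu_+/g_-\le CJ$, that have the following property. Any emulator whose predictions lie in a space of dimension less than $J$ has worst-case error at least $cJ^{-3}$.*

*(b) Let $\Omega=(0,3)\times(0,1)^{d-1}$ and $[g_-,g_+]=[1,3]$. Fix functions $\gamma_1,\dots,\gamma_n$ of $g$. There is a double-well trap with $\mu_+\le C$ such that, for all $v_1,\dots,v_n\in L^2(\Omega)$,*

$$\sup_{1\le g\le3}\Big\|\phi_g-\sum_{k=1}^n\gamma_k(g)\,v_k\Big\|\ge c\,(n+1)^{-3}.$$

In (a), at accuracy $\delta=cJ^{-3}/2$, every emulator that combines simulated profiles linearly needs at least $J$ simulations. Theorem 2 uses $O(J\log^2J)$.

A zero-mean GP with a separable kernel $k_xk_g$, trained at couplings $g_1,\dots,g_n$, predicts a function of the form $\sum_k k_g(g,g_k)v_k(x)$. Part (a) therefore applies to the RBF model of [3]. Part (b) applies to it when the couplings and the length scale in $g$ are fixed in advance.

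Both parts use the following lemma.

**Lemma 5.** *For $1\le\tau\le2$, let $f_\tau:[1,3]\to[0,C_0]$ be nondecreasing, with $f_\tau(t)$ jointly continuous in $(\tau,t)$. Suppose that, for some $c_0>0$,*

$$f_\tau(\tau+\eta)-f_\tau(\tau)\ge c_0\sqrt\eta\qquad(0<\eta\le1).$$

*Then for every $J$ there are $\tau_1,\dots,\tau_J\in[1,2]$ and $\eta\in(0,1]$ such that the matrix*

$$A_{ij}=f_{\tau_j}(\tau_i+\eta)-f_{\tau_j}(\tau_i)$$

*has smallest singular value at least $c_0^2/(4C_0J^2)$.*

*Proof.* Take $\sqrt\eta=c_0/(2C_0J^2)$, which is less than $1$ because $c_0\le C_0$. Draw the $\tau_j$ independently and uniformly from $[1,2]$. For $i\ne j$ the entry $A_{ij}$ is nonnegative. Its expectation is at most $C_0\eta$, since

$$\int_1^2\big(f_\tau(t+\eta)-f_\tau(t)\big)\,dt\le C_0\eta .$$

For some draw, the off-diagonal entries therefore sum to at most $J^2C_0\eta=c_0\sqrt\eta/2$. This sum bounds the operator norm of the off-diagonal part. Every diagonal entry is at least $c_0\sqrt\eta$, and the claim follows. ∎

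*Proof of Theorem 3.* **One well.** On the unit cube $Q$ with $V=0$, the lowest eigenvalue is $\lambda_Q=d\pi^2/2$. Its normalized eigenfunction is $\chi=2^{d/2}\prod_i\sin\pi x_i$. Let $U_s$ be the nonnegative minimizer of $\mathcal F_{\lambda_Q+s}$ on $Q$, and put $\omega(s)=\langle U_s,\chi\rangle$. Both vanish for $s\le0$.

For $s>0$, the function $2^{-d/2}\sqrt s\,\chi$ is a subsolution, so it lies below $U_s$ by the argument of Lemma 1(i). Multiplying the equation by $U_s$ gives $\|U_s\|^4\le\int U_s^4\le s\|U_s\|^2$. Hence

$$2^{-d/2}\sqrt s\le\omega(s)\le\|U_s\|\le\sqrt s. \tag{9}$$

**Several wells.** In $\Omega=(0,2J+1)\times(0,1)^{d-1}$, consider the cubes $Q_j=Q+2je_1$ for $0\le j\le J$. Let $\chi_j$ be the corresponding translates of $\chi$. Set $V=E_j\ge0$ on $Q_j$, with $E_0=0$, and $V=\Lambda$ elsewhere. For each $\mu>\lambda_Q$,

$$w_\mu\longrightarrow\sum_jU_{\mu-\lambda_Q-E_j}(\,\cdot-2je_1)\quad\text{in }L^2\text{ as }\Lambda\to\infty. \tag{10}$$

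To prove this, note that (1) gives $\frac12\int|\nabla w_\mu|^2+\int Vw_\mu^2\le\mu^2|\Omega|$. The states are thus bounded in $H_0^1$, and their mass in the barriers is $O(1/\Lambda)$. Every limit point belongs to $H_0^1(\bigcup_jQ_j)$. By lower semicontinuity it is a nonnegative minimizer of $\mathcal F_\mu$ on that space, and this minimizer is unique.

The squared norm of the limit in (10) is continuous and strictly increasing in $\mu$. By monotonicity, the states and their chemical potentials therefore also converge at each fixed $g>0$.

**Part (a).** Apply Lemma 5 to $f_\tau(t)=\omega(t-\tau)$, using (9). Set $E_j=\tau_j$ for $1\le j\le J$, and take $[\mu_-,\mu_+]=[\lambda_Q+1,\lambda_Q+3]$. For large $\Lambda$ we have $g_-\ge c$, $g_+\le CJ$ and $N\le CJ$. By (10), the matrix

$$\big\langle w_{\lambda_Q+\tau_i+\eta}-w_{\lambda_Q+\tau_i},\ \chi_j\big\rangle\qquad(1\le i,j\le J)$$

tends to $A$. For large $\Lambda$, its smallest singular value is thus at least $cJ^{-2}$.

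Suppose that the predictions have error at most $\delta$ and lie in a space of dimension less than $J$. Replacing each $\sqrt g\,\phi_g$ by $\sqrt g\,\hat\phi_g$ makes this matrix singular. Since the $\chi_j$ are orthonormal, each row changes by at most $2\sqrt{g_+}\,\delta$ in Euclidean norm. Hence $cJ^{-2}\le2\sqrt{Jg_+}\,\delta$, which gives $\delta\ge cJ^{-3}$.

**Part (b).** Use only $Q_0$ and $Q_1$. For $\tau\in[1,2]$, choose $E_1=E$ with $\|U_E\|^2=\tau$, and define

$$f_\tau(g)=\lim_{\Lambda\to\infty}\langle\sqrt g\,\phi_g,\chi_1\rangle .$$

This function is jointly continuous and nondecreasing in $g$. It takes values in $[0,\sqrt3]$ and vanishes at $g=\tau$. For $g\in[1,3]$, the limiting value of $\mu-\lambda_Q$ is at most $3\cdot2^d$ by (9). Thus $\mu_+\le C$ for large $\Lambda$.

At $g=\tau+\eta$, write the limiting chemical potential as $\lambda_Q+E+s$. Then

$$\eta=\|U_{E+s}\|^2-\|U_E\|^2+\|U_s\|^2\le Cs .$$

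Here we used (9), together with the fact that $t\mapsto\|U_t\|^2$ is Lipschitz on $[1,3\cdot2^d]$ by Lemma 1(iii). It follows that $f_\tau(\tau+\eta)=\omega(s)\ge c\sqrt\eta$.

Apply Lemma 5 with $J=n+1$. It yields $J$ traps, one for each column of $A$. Choose $\Lambda$ so large that the corresponding matrix at finite barrier height has smallest singular value at least $cJ^{-2}$.

Suppose that all $J$ traps admit approximations of the stated form with error at most $\delta$. Substitute these approximations into the matrix. Every column then lies in the span of the $n$ vectors

$$\big(\sqrt{\tau_i+\eta}\,\gamma_k(\tau_i+\eta)-\sqrt{\tau_i}\,\gamma_k(\tau_i)\big)_{i\le J},\qquad 1\le k\le n,$$

so the matrix becomes singular. Each entry changes by at most $2\sqrt3\,\delta$. Hence $cJ^{-2}\le2\sqrt3\,J\delta$, which proves (b). ∎

## 5 Discussion

The GP of [3] comes with an observed test error and a variance that has no proved relation to the true error. Theorem 1 establishes such a relation pointwise, under a condition checked on the simulations. Theorem 2 controls the error at every coupling in the range. Compared with bounds derived from a problem-dependent domain of holomorphy [6–9], it needs no information about that domain, and (7) stays bounded as tunnelling between wells vanishes.

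The benefit of active learning, suggested in [3], can now be quantified. For double wells with $\mu_+\le C$, a fixed design and kernel require at least of order $\delta^{-1/3}$ simulations. The adaptive emulator requires $O(\log^2(1/\delta))$. Adaptive subdivision of a parameter range is familiar from $hp$ reduced basis methods [15], and a squared logarithm is typical of $hp$ refinement near singularities. Our contribution is the test (5) and the trap-independent count of its failures.

Theorems 1 and 2 also hold for the standard second-order finite difference discretization on a uniform grid in a box, with a different mesh-independent $C_d$. The discrete semigroup preserves positivity and obeys a kernel bound $Ct^{-d/2}$. The only other change is in Lemma 1(i), where the pairing is at least $\langle\xi,T\xi\rangle$ because the off-diagonal entries of $T$ are nonpositive.

The results have three limitations.

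- The worst-case constant $C_d$ is large. The improvement concerns guarantees and convergence rates. We do not claim fewer simulations or shorter running times than [3] or [5] on their benchmarks.
- The proofs assume exact simulations and use the ordering of scalar repulsive ground states. They do not cover the attractive or two-component cases treated in [3].
- We do not know whether the squared logarithm in (7) can be replaced by a single one.

## 6 Conclusion

Ground states of a repulsive scalar condensate can be learned by a GP with guaranteed error bars. With active learning, $O\big((1+N)\log^2(1/\delta)\big)$ simulations give accuracy $\delta$ across a coupling range, uniformly over traps and in every dimension. The factor $N$ is necessary up to logarithms for emulators that combine simulated profiles linearly. A fixed design with a fixed separable kernel cannot achieve this rate.
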